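\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}

\title{Multi-Soliton Complexes with Radiation:\\ Error Bounds Uniform in Distance and in the Number of Components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-soliton solutions of $M$ coupled nonlinear Schr\"odinger equations represent beams that carry no radiation. We prove that they also describe every nearby beam, at all distances, with an explicit error. If the input differs from an $N$-soliton profile by a small amount $\varepsilon$ in the $L^2$ norm, the beam stays within $(2N+1)\varepsilon+O(\varepsilon^2)$ of a single exact $N$-soliton solution. The factor $2N+1$ does not depend on $M$ or on the amplitudes, velocities, positions and polarizations of the solitons, whose eigenvalues may coincide. To leading order, the power left outside the solitons is at most $(2N+1)\varepsilon^2$. An example shows that this last coefficient has to grow with $N$.
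\end{abstract}

\maketitle

Partially coherent light can trap itself in a photorefractive crystal \cite{MS}. When the response of the medium is slow and Kerr-like, the mutually incoherent components of the beam obey $M$ coupled nonlinear Schr\"odinger equations of the integrable Manakov type \cite{Manakov}. A self-trapped beam is then modeled as a nonlinear superposition of $N$ fundamental solitons, called a multi-soliton complex. For incoherent light, both $M$ and $N$ can be large.

Sukhorukov and Akhmediev \cite{SA} found the $N$-soliton solution explicitly, for any $M$, when the soliton polarizations are parallel or orthogonal. They used it to describe the beating and the collisions of complexes. Exact solutions are also known for arbitrary polarizations \cite{KL,Tsuchida} and for multiple eigenvalues \cite{Sakh,ABDM}, and the stationary complexes have recently been classified \cite{GLW}. All these solutions are free of radiation. A real beam is not, so one needs to know how accurately the formulas describe it.

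For $M=1$, following Refs.~\cite{MP,CP}, Koch and Tataru \cite{KT} proved that a perturbed $N$-soliton stays within $O(\varepsilon)$ of an exact one, in each Sobolev space $H^s$ with $s>-1/2$. Their constant is not explicit. It is uniform for fixed $N$ and eigenvalues in a compact set. For $M=2$ and distinct eigenvalues, Ling and Su \cite{LS}, extending Ref.~\cite{LPS}, proved orbital stability in $H^N$, with soliton parameters that are readjusted during propagation. Huang, Ling and Su \cite{HLS} proved asymptotic stability for $M=2$, distinct velocities and generic data in a weighted space.

We know of no comparable bound for general complexes with $M\ge3$, and of none, even for $M=1$, that is explicit in $N$. Here we obtain such a bound for all $M$ and $N$, all polarizations and all multiplicities. The perturbation only needs to have small power. As in Refs.~\cite{MP,CP,KT}, we remove the solitons by a Darboux transformation, propagate what is left, and put them back. The new ingredients are an estimate that treats all $N$ solitons at once and an identity that converts it into a bound on the radiated power.

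After the nonlinear coefficients are absorbed into the fields, the equations read
\begin{equation}\label{nls}
 i\psi_z+\tfrac12\psi_{xx}+|\psi|^2\psi=0 ,
\end{equation}
where $\psi$ is a column of $M$ components. The power is $\|\psi\|^2=\int|\psi|^2dx$. Each input of finite power launches a unique global solution in $C_zL^2_x\cap L^4_{z,\rm loc}L^\infty_x$. This solution conserves power, depends continuously on the input, and stays in the Schwartz class if it starts there \cite{WP}. The standard proofs apply for any $M$.

Let $K$ be an $N\times N$ matrix whose eigenvalues $k_j$ have real parts $r_j>0$. Let $\Pi=(f,g)$ consist of an $N$-column $f$ and an $N\times M$ matrix $g$, and define $S$ by
\begin{equation}\label{lyap}
 KS+SK^\dagger=\Pi\Pi^\dagger .
\end{equation}
Since $S=\int_0^\infty e^{-Kt}\Pi\Pi^\dagger e^{-K^\dagger t}dt$, we have $S>0$ exactly when $u\Pi\ne0$ for every left eigenvector $u$ of $K$. We call $\Pi_0=(f_0,g_0)$ \emph{regular} if $uf_0\neq0$ and $ug_0\ne0$ for every such $u$. The $N$-soliton solutions are \cite{Sakh,ABDM}
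\begin{equation}\label{sol}
 \psi_s=g^\dagger S^{-1}f,\qquad f=e^{Kx+iK^2z/2}f_0,\qquad g=g_0,
\end{equation}
with $\Pi_0$ regular. For diagonal $K$, the rows of $g_0$ set the polarizations. If each row is minus a coordinate vector, then $S$ is the matrix $D$ of Ref.~\cite{SA} and Eq.~(\ref{sol}) is the solution found there. Jordan blocks give multiple eigenvalues.

The allowed size of a perturbation is set by any number $\kappa$ such that
\begin{equation}\label{kappa}
 0<\kappa<\min_j r_j,\qquad |b(k)|\ge\tfrac12\ \text{ on }\re k=\kappa,
 \qquad\text{where } b(k)=\prod_{j=1}^N\frac{k-k_j}{k+k_j^*}.
\end{equation}
On this line the $j$th factor has modulus at least $1-2\kappa/r_j$, so $\kappa=(4\sum_j r_j^{-1})^{-1}$ always works. By the eigenvalues of a general beam we mean the zeros in $\re k>0$, with multiplicity, of the scattering coefficient $a_\psi(k)$ of its input, defined below. Throughout, $c$ and $C$ denote positive absolute constants. We prove two statements.

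(A) \emph{Let $k_1,\dots,k_N$ be any $N$ eigenvalues of a beam $\psi$ of finite power, and let $\rho^2=\|\psi\|^2-2\sum_jr_j$ be the remaining power. If $\rho\le c\sqrt\kappa$, there is a solution (\ref{sol}) with these eigenvalues such that}
\begin{equation}\label{A}
 \sup_z\|\psi(z)-\psi_s(z)\|\le\sqrt{2N+1}\,\bigl(1+C\rho/\sqrt\kappa\bigr)\,\rho .
\end{equation}

(B) \emph{Let $\psi_0$ be any $N$-soliton profile, with $\kappa$ as in Eq.~(\ref{kappa}), and let $\varepsilon=\|\psi(0)-\psi_0\|\le c\sqrt{\kappa/N}$. Then $\psi$ has exactly $N$ eigenvalues in $\re k>\kappa$. For these eigenvalues, and for one solution (\ref{sol}) that has them,}
\begin{equation}\label{B}
 \rho^2\le\Lambda\varepsilon^2,\qquad
 \sup_z\|\psi(z)-\psi_s(z)\|\le\Lambda\varepsilon,\qquad
 \Lambda=(2N+1)\bigl(1+C\varepsilon\sqrt{N/\kappa}\bigr).
\end{equation}

We begin with the linear problem at fixed $z$. Matrices of size $1+M$ are split into blocks of sizes $1$ and $M$, labeled 1 and 2. We write $A^d$ and $A^o$ for the block-diagonal and off-diagonal parts of $A$, and $|A|$ for its Frobenius norm. Let $e_1$ be the first coordinate vector, $E=e_1e_1^\dagger$, and
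\[
 Q_\psi=\begin{pmatrix}0&-\psi^\dagger\\ \psi&0\end{pmatrix},\qquad
 H_\psi=\begin{pmatrix}0&\psi^\dagger\\ \psi&0\end{pmatrix},\qquad
 U_\psi=kE+Q_\psi .
\]
For $\re k>0$, the Jost row $y$ and the Jost column $v$ are defined by
\[
 y_x=y(U_\psi-k),\quad y(-\infty)=e_1^\dagger;\qquad
 v_x=(k-U_\psi)v,\quad v(+\infty)=e_1 .
\]
They are obtained from Neumann series on half-lines where $\psi$ is small, and are analytic in $k$ and real-analytic in $\psi$. The product $a_\psi=yv$ is independent of $x$. We have $\partial_x|y|^2=-2\re k\,|y_2|^2$ and $\partial_x|v|^2=2\re k\,|v_2|^2$. Hence $y$ and $v$ are unique, $|y|,|v|,|a_\psi|\le1$, and $\|y_2\|^2,\|v_2\|^2\le1/(2\re k)$. For two fields, integrating $\partial_x(y_{\tilde\psi}v_\psi)$ gives
\begin{equation}\label{da}
 a_{\tilde\psi}-a_\psi=\int y_{\tilde\psi}\,Q_{\tilde\psi-\psi}\,v_\psi\,dx,\qquad
 |a_{\tilde\psi}-a_\psi|\le\sqrt{2/\re k}\;\|\tilde\psi-\psi\| .
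\end{equation}

We call a field $\varphi$ \emph{weak} if $\sigma=\|\varphi\|/\sqrt\kappa\le c$. For a weak field and $\re k\ge\kappa/2$, the system $\Phi_x=\Phi U_\varphi$ has the Beals--Coifman solution $\Phi=e^{kxE}m$ \cite{BC}, where
\begin{equation}\label{m}
 m^o=T_k(m^dQ_\varphi),\qquad m^d=I+\int_{-\infty}^x m^oQ_\varphi\,dx' .
\end{equation}
Here $T_k$ acts as $(\partial_x-k)^{-1}$ on the 21 block and as $(\partial_x+k)^{-1}$ on the 12 block. Each is a convolution with a one-sided exponential whose modulus has integral $1/\re k$. Iteration therefore contracts by a factor $C\sigma^2$. The solution is analytic in $k$ and real-analytic in $\varphi$, and $m=I+O(\sigma)$ in operator norm. The part $m^o$ is square integrable and vanishes at $x=\pm\infty$. It follows that $y_\varphi=e_1^\dagger m$ and $v_\varphi=a_\varphi m^{-1}e_1$.

Next we recall the Darboux transformation in matrix form \cite{ZS,Sakh}. For any field $\varphi$, let $\Pi$ solve
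\begin{equation}\label{Pi}
 \Pi_x=K\Pi E+\Pi Q_\varphi
\end{equation}
with $S>0$. Put $P=S^{-1}\Pi$, $\mu=\Pi^\dagger P$, $h=\mu_{11}$, and
\begin{equation}\label{dress}
 \psi=\varphi+\mu_{21}=\varphi+g^\dagger S^{-1}f,\qquad
 G(k)=I-\Pi^\dagger(k+K^\dagger)^{-1}P .
\end{equation}
Equation (\ref{lyap}) gives $S_x=ff^\dagger$, $K^\dagger S^{-1}+S^{-1}K=PP^\dagger$ and $\tr\mu=2\sum r_j$. Also $\mu E-E\mu=Q_{\psi-\varphi}$. With these relations, differentiation yields
\begin{equation}\label{ids}
 P_x=-K^\dagger PE+PQ_\psi,\qquad G_x=GU_\psi-U_\varphi G,\qquad h_x=|\psi|^2-|\varphi|^2 ,
\end{equation}
and multiplication yields
\begin{gather}
 G(k)^{-1}=G(-k^*)^\dagger=I+P^\dagger(k-K)^{-1}\Pi,\qquad \det G=b,\label{Ginv}\\
 I-GG^\dagger=2\re k\;\Pi^\dagger(k+K^\dagger)^{-1}S^{-1}(k^*+K)^{-1}\Pi .\nonumber
\end{gather}
Thus $G$ is unitary on the imaginary axis, and its singular values lie in $[|b|,1]$ for $\re k\ge0$.

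The transformation adds all $N$ solitons when
\begin{equation}\label{lim}
 h(-\infty)=0,\qquad h(+\infty)=\tr\mu .
\end{equation}
To see this, use the basis in which $S=I$ at the given $x$. There $K+K^\dagger\ge0$, $|f|^2=h$ and $|g|^2=\tr\mu-h$. So Eq.~(\ref{lim}) implies $e_1^\dagger G\to e_1^\dagger$ at $-\infty$ and $G\to\operatorname{diag}(b,I)$ at $+\infty$. Together with Eq.~(\ref{ids}), this gives
\begin{equation}\label{add}
 y_\psi=y_\varphi G,\quad v_\psi=b\,G^{-1}v_\varphi,\quad a_\psi=b\,a_\varphi,\quad
 \|\psi\|^2=\|\varphi\|^2+2\textstyle\sum_j r_j .
\end{equation}

For an analytic matrix $A(k)$, write $\Pi\circ A=\frac1{2\pi i}\oint(k-K)^{-1}\Pi A(k)\,dk$. All contours encircle the $k_j$ within $\re k>\kappa$. This operation satisfies $(\Pi\circ A)\circ A'=\Pi\circ(AA')$. Hence, for weak $\varphi$, the general solution of Eq.~(\ref{Pi}) is $\Pi=\Pi_0\circ\Phi$ with constant $\Pi_0$. We denote the resulting field (\ref{dress}) by $B(\varphi)$, with $K$ and $\Pi_0$ held fixed. In particular, $B(0)$ is the profile (\ref{sol}) at $z=0$.

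For weak $\varphi$, Eq.~(\ref{lim}) holds if and only if $\Pi_0$ is regular. Indeed, $\Pi\to(0,g_0)$ at $-\infty$ and $e^{-Kx}\Pi\to(a_\varphi(K)f_0,0)$ at $+\infty$, and the factor $e^{-Kx}$ does not change $\mu$. For regular $\Pi_0$ both limits have $S>0$, which gives Eq.~(\ref{lim}). Conversely, let $uK=k_ju$. Then $u\Pi=u\Pi_0\Phi(x,k_j)$ and $2r_j\,uSu^\dagger=|u\Pi|^2$, so the Cauchy--Schwarz inequality gives
\[
 h\ge2r_j|uf|^2/|u\Pi|^2,\qquad \tr\mu-h\ge2r_j|ug|^2/|u\Pi|^2 .
\]
If $ug_0=0$, the first bound tends to $2r_j$ at $-\infty$. If $uf_0=0$, the second tends to $2r_j$ at $+\infty$. Either contradicts Eq.~(\ref{lim}).

We now show that any $N$ eigenvalues of a given field $\psi$ can be removed. Take for $K$ the companion matrix of $\prod_j(k-k_j)$, and choose a row $\ell$ that annihilates no right eigenvector of $K$. Define $P$, with first column $p$, and $\Sigma$ by
\begin{equation}\label{remove}
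 P^\dagger=\frac1{2\pi i}\oint e^{-kx}v_\psi(x,k)\,\ell\,(k-K)^{-1}dk,\qquad
 K^\dagger\Sigma+\Sigma K=PP^\dagger .
\end{equation}
Then $P$ obeys the first of Eqs.~(\ref{ids}), and $\Sigma_x=-pp^\dagger$. As $x\to+\infty$ we have $e^{K^\dagger x}P\to(\ell^\dagger,0)$. Therefore $\Sigma>0$ for large $x$, and hence for all $x$, and $p^\dagger\Sigma^{-1}p\to2\sum r_j$.

To find the limit at $-\infty$, cut $\psi$ off to a left half-line on which it is weak, and let $\tilde m$ be the corresponding matrix (\ref{m}). On that half-line the column $e^{kxE}\tilde m\,e^{-kx}v_\psi$ is constant, with first entry $a_\psi$. Thus
\[
 e^{-kx}v_\psi=\tilde m^{-1}\begin{pmatrix}e^{-kx}a_\psi(k)\\ q(k)\end{pmatrix}
\]
with $q$ analytic. The term containing $a_\psi$ drops out of Eq.~(\ref{remove}), because $a_\psi(k)(k-K)^{-1}$ has no poles. The first entry of the other term tends to zero. So $p\to0$, and since $\Sigma$ decreases with $x$, also $p^\dagger\Sigma^{-1}p\to0$ at $-\infty$.

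Set $S=\Sigma^{-1}$, $\Pi=SP$ and $\varphi=\psi-(\Pi^\dagger P)_{21}$. Reversing the calculation of $P_x$ gives Eqs.~(\ref{lyap}) and (\ref{Pi}). We have just shown that $h=p^\dagger\Sigma^{-1}p$ satisfies Eq.~(\ref{lim}). Hence $\|\varphi\|=\rho$ and Eq.~(\ref{add}) holds, whatever the size of $\rho$. If $\rho\le c\sqrt\kappa$, then $\psi=B(\varphi)$ with $\Pi_0$ regular.

The central step is the following bound on the derivative of $B$ in a direction $\chi$, for weak $\varphi$ and regular $\Pi_0$:
\begin{equation}\label{key}
 \|B'(\varphi)\chi\|\le\sqrt{2N+1}\,(1+C\sigma)\,\|\chi\| .
\end{equation}
We prove it, and statement (A), with $\frac14$ in place of $\frac12$ in Eq.~(\ref{kappa}).

Under the variation $\delta\varphi=\chi$ we have $\delta\Pi=\Pi\circ\xi$, where $\xi=m^{-1}\delta m$. Then $\delta S=X+X^\dagger$, where $KX+XK^\dagger=\delta\Pi\,\Pi^\dagger$. The solution is $X=\frac1{2\pi i}\oint(k-K)^{-1}\Pi\xi\Pi^\dagger(k+K^\dagger)^{-1}dk$. Using Eq.~(\ref{Ginv}) and $\oint\xi G\,dk=0$, we obtain
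\begin{equation}\label{J}
 B'(\varphi)\chi=\chi+\bigl(J[\xi]+J[\xi]^\dagger\bigr)_{21},\qquad
 J[\xi]=P^\dagger(\Pi\circ\xi)-P^\dagger XP=\frac1{2\pi i}\oint G^{-1}\xi G\,dk .
\end{equation}
The matrix $\xi$ obeys $\xi_x=[\xi,U_\varphi]+Q_\chi$. With the boundary behavior of $m$, this becomes
\begin{equation}\label{xi}
 \xi^o=T_kQ_\chi+T_kn,\qquad n=[\xi^d,Q_\varphi],\qquad \xi^d=\int_{-\infty}^x[\xi^o,Q_\varphi]\,dx' .
\end{equation}
On the line $k=\kappa+i\eta$, let $\|\cdot\|_\eta$ be the norm of $L^2(d\eta)$ and $\tn{\cdot}$ that of $L^2(dx\,d\eta)$. Plancherel's theorem gives $\tn{T_kQ_\chi}=\sqrt{2\pi/\kappa}\,\|\chi\|$. Moreover,
\[
 \tn{T_kn}\le\tn n/\kappa,\qquad
 \tn n\le2\|\varphi\|\sup_x\|\xi^d\|_\eta,\qquad
 \sup_x\|\xi^d\|_\eta\le2\|\varphi\|\,\tn{\xi^o}.
\]
For small $\sigma$ these inequalities close. Applying them first on bounded intervals of $\eta$, where all the norms are finite, we find
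\begin{equation}\label{xib}
 \sup_x\|\xi^d\|_\eta\le C\sigma\|\chi\|,\qquad \tn n\le C\sigma^2\sqrt\kappa\,\|\chi\| .
\end{equation}

Let $R(x,k)$ be the linear map $A\mapsto G^{-1}AG$. With respect to the Frobenius norm it is unitary on the imaginary axis and has norm at most 4 on $\re k=\kappa$. For every $x$, its entries lie in the same $(2N+1)$-dimensional space: polynomials of degree at most $2N$, divided by $\prod_j(k-k_j)(k+k_j^*)$.

We exploit this through a theorem of Kiefer and Wolfowitz \cite{KW}. A $d$-dimensional space of continuous functions on a compact set has a basis $w_1,\dots,w_d$ that is orthonormal for some probability measure $\nu$ and satisfies $\sum_l|w_l|^2\le d$ everywhere. (Choose $\nu$ to maximize the Gram determinant of a fixed basis. Mixing in a point mass at $k$ changes its logarithm at the rate $\sum_l|w_l(k)|^2-d$, which cannot be positive.) If an operator function $\sum_lw_l(k)C_l$ has norm at most $L$ on the set, integration against $\nu$ gives $\sum_lC_lC_l^\dagger\le L^2$. Consequently
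\begin{equation}\label{kw}
 \Bigl|\sum_lC_lA_l\Bigr|^2\le L^2\sum_l|A_l|^2\qquad\text{for all }A_1,\dots,A_d .
\end{equation}
Our compact sets are vertical lines together with the point at infinity. The $C_l$ will depend on $x$, but the $w_l$ will not.

Consider first the part $T_kQ_\chi$ of $\xi$. Write $\chi=\int\hat\chi(\zeta)e^{i\zeta x}d\zeta/2\pi$ and $H(\zeta)=H_{\hat\chi(\zeta)e^{i\zeta x}}$. Then $T_kQ_\chi=-\int(k-i\zeta)^{-1}H(\zeta)\,d\zeta/2\pi$. Decompose $R=1+R_++R_-$, where $R_\pm$ are the principal parts at the poles in $\pm\re k>0$. The contour integral gives $J[T_kQ_\chi]=\int R_+(i\zeta)H(\zeta)\,d\zeta/2\pi$. By Eq.~(\ref{Ginv}), its adjoint is the same integral with $R_-$. Together with the term $\chi$ in Eq.~(\ref{J}), this part therefore contributes the 21 block of the Hermitian matrix
\begin{equation}\label{main}
 Z(x)=\int G(x,i\zeta)^{-1}H(\zeta)\,G(x,i\zeta)\,\frac{d\zeta}{2\pi}.
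\end{equation}
At $\varphi=0$ this is the familiar expansion in squared eigenfunctions \cite{Kaup}. Apply Eq.~(\ref{kw}) to $R$ on the imaginary axis, with $L=1$ and $A_l=\int w_l(i\zeta)H(\zeta)\,d\zeta/2\pi$. Plancherel's theorem gives
\begin{equation}\label{e0}
 \|Z_{21}\|^2\le\tfrac12\|Z\|^2\le\tfrac12\sum_l\|A_l\|^2\le(2N+1)\|\chi\|^2 .
\end{equation}

For the other two parts, $T_kn$ and $\xi^d$, we replace $R$ by $R-1$, which leaves $J$ unchanged. We then open the contour onto the line $\re k=\kappa$. This is allowed because $R-1=O(1/k)$, while at fixed $x$ both parts are analytic with bounded $L^2$ norms on vertical lines, by the argument leading to Eq.~(\ref{xib}).

For $T_kn$, apply Eq.~(\ref{kw}) to $R-1$ on this line, with $d=2N$, $L=5$ and $A_l=\int w_l\,T_kn\,d\eta$. After a Fourier transform in $x$, the operator $T_k$ multiplies each block by a factor of modulus $[\kappa^2+(\eta\pm\zeta)^2]^{-1/2}$. The Minkowski and Cauchy--Schwarz inequalities in $\eta$ give $\sum_l|\hat A_l(\zeta)|^2\le(2\pi N/\kappa)\|\hat n(\zeta)\|_\eta^2$. Hence
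\begin{equation}\label{e1}
 \|J[T_kn]\|\le C\sqrt{N/\kappa}\;\tn n\le C\sqrt N\,\sigma^2\|\chi\| .
\end{equation}

For $\xi^d$, only the off-diagonal part of $J$ matters. Since $|A^o|=|[E,A]|$ and $[E,\xi^d]=0$, we have $|(G^{-1}\xi^dG)^o|\le20\,|G^o|\,|\xi^d|$. It remains to bound $\tn{G^o}$. Let $\beta=-\ln|b(\kappa+i\eta)|$, so that $\int\beta\,d\eta=2\pi N\kappa$, and write $y=y_\varphi$. Equation (\ref{add}) gives
\[
 2\kappa\|y_1G_{12}+y_2G_{22}\|^2\le1-|b\,a_\varphi|^2\le2\beta+2\kappa\|y_2\|^2 .
\]
Since $|y_1|\ge\frac12$, it follows that $\|G_{12}\|^2\le C(\beta/\kappa+\|y_2\|^2)$. Next, Eq.~(\ref{ids}) gives $\partial_x|G|^2=2\kappa(|G_{21}|^2-|G_{12}|^2)$. The singular values of $G$ are at most 1 and have product $|b|$, so $0\le M+1-|G|^2\le2\beta$. Therefore $\|G_{21}\|^2\le\|G_{12}\|^2+\beta/\kappa$. Lastly, the first row of Eq.~(\ref{m}), treated like Eq.~(\ref{xi}), gives $\tn{y_2}\le\sqrt\pi\,\sigma+\sigma^2\tn{y_2}$. Integrating over $\eta$, we get $\tn{G^o}^2\le CN$, and so
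\begin{equation}\label{e2}
 \|J[\xi^d]^o\|\le C\,\tn{G^o}\,\sup_x\|\xi^d\|_\eta\le C\sqrt N\,\sigma\|\chi\| .
\end{equation}
Equations (\ref{e0})--(\ref{e2}) prove Eq.~(\ref{key}). Integration along segments shows that $B$ is Lipschitz on the ball of weak fields.

We can now follow the propagation and prove (A). Remove the $N$ solitons from the input, so that $\psi(0)=B(\varphi(0))$ with $\|\varphi(0)\|=\rho$, and let $\varphi(z)$ solve Eq.~(\ref{nls}). Let $B_z$ be the map $B$ for the regular data $(e^{iK^2z/2}f_0,g_0)$. We claim that
\begin{equation}\label{flow}
 \psi(z)=B_z(\varphi(z)).
\end{equation}
Suppose first that $\varphi$ is of Schwartz class. The second equation of the Lax pair is $\Phi_z=\Phi V$, with
\[
 V=\frac i2\left[k^2E+kQ_\varphi+\begin{pmatrix}|\varphi|^2&\varphi_x^\dagger\\ \varphi_x&-\varphi\varphi^\dagger\end{pmatrix}\right].
\]
The matrix $m_z+\frac i2k^2Em-mV$ is bounded, obeys the same equation in $x$ as $m$, and vanishes at $-\infty$. By the contraction in Eq.~(\ref{m}) it is zero. Hence $\Phi=e^{(kx+ik^2z/2)E}m$ solves both Lax equations.

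For such a $\Phi$, the dressing theorem states that the field (\ref{dress}) built from $\Pi_0\circ\Phi$ solves Eq.~(\ref{nls}). This is classical for diagonalizable $K$ \cite{ZS}, and extends to all $K$ by continuity (see also Ref.~\cite{Sakh}). The field is $B_z(\varphi(z))$. It has constant power and differs from $\varphi$ pointwise by at most $\tr\mu$, so it lies in the uniqueness class. This proves Eq.~(\ref{flow}) for Schwartz $\varphi$. The general case follows by approximation, because $B_z$ and the flow are continuous. Now $\psi_s(z)=B_z(0)$ is the solution (\ref{sol}), and $\|\varphi(z)\|=\rho$ for all $z$. Thus Eq.~(\ref{key}) gives Eq.~(\ref{A}).

To prove (B), we must bound $\rho$ in terms of $\varepsilon$. Consider any input within $\varepsilon$ of $\psi_0$. By Eq.~(\ref{da}), its coefficient $a_\psi$ differs from $a_{\psi_0}=b$ by less than $\frac14$ in $\re k\ge\kappa$. By Rouch\'e's theorem it has exactly $N$ zeros there. By Eq.~(\ref{add}), the product $b$ formed from these new zeros has modulus at least $|a_\psi|\ge\frac14$ on $\re k=\kappa$, as Eq.~(\ref{key}) requires. The remaining power
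\[
 F(\psi)=\|\psi\|^2-2\re\textstyle\sum_jk_j=\|\varphi\|^2
\]
is real-analytic in $\psi$, because $\sum_jk_j=\frac1{2\pi i}\oint k\,\partial_k\ln a_\psi\,dk$. Wherever $\varphi$ is weak, its variation is
\begin{equation}\label{grad}
 \delta F=-2\re\int\delta\psi^\dagger\,\bigl[\,i\,B'(\varphi)(i\varphi)\bigr]\,dx .
\end{equation}
Note that $B'(\varphi)$ is only real-linear.

To derive Eq.~(\ref{grad}), use Eqs.~(\ref{da}) and (\ref{add}) to write $\delta\ln a_\psi=\int\tr(Q_{\delta\psi}G^{-1}\Gamma G)\,dx$, where $\Gamma=v_\varphi y_\varphi/a_\varphi=m^{-1}Em$. Integration by parts in $k$ gives $\delta\sum_jk_j=-\int\tr(Q_{\delta\psi}J[\Gamma])\,dx$. As $Q_{\delta\psi}$ is anti-Hermitian,
\[
 2\re\,\delta\textstyle\sum_jk_j=-\displaystyle\int\tr\bigl\{Q_{\delta\psi}\bigl(J[\Gamma]-J[\Gamma]^\dagger\bigr)\bigr\}\,dx .
\]
The phase rotation $\varphi\to e^{i\theta}\varphi$ sends $m$ to $e^{-i\theta E}me^{i\theta E}$. Hence $\Gamma=E+i\xi$, where $\xi$ belongs to the direction $\chi=i\varphi$. For the term $E$, the matrix $X$ in Eq.~(\ref{J}) is Hermitian, so $J[E]-J[E]^\dagger=\mu E-E\mu=Q_{\psi-\varphi}$. For the term $i\xi$, Eq.~(\ref{J}) shows that the off-diagonal part of $i(J[\xi]+J[\xi]^\dagger)$ is $Q_{\varphi+iB'(\varphi)(i\varphi)}$. Adding the two terms and using $\tr(Q_\chi Q_{\chi'})=-2\re\chi^\dagger\chi'$, we obtain Eq.~(\ref{grad}).

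Along the segment $\psi_0+t(\psi(0)-\psi_0)$, Eqs.~(\ref{grad}) and (\ref{key}) give
\[
 |dF/dt|\le2\sqrt{2N+1}\,(1+C\sigma)\,\varepsilon\sqrt F,\qquad \sigma=\sqrt{F/\kappa},\qquad F|_{t=0}=0,
\]
for as long as $\varphi$ is weak. Integration gives $\sigma\le C\varepsilon\sqrt{N/\kappa}$. If the constant in (B) is small enough, $\varphi$ therefore stays weak up to $t=1$. Inserting this bound on $\sigma$ gives $\rho^2\le\Lambda\varepsilon^2$. Statement (A) then yields the second inequality in Eq.~(\ref{B}), which completes the proof.

An example shows that the bound on $\rho^2$ cannot be made independent of $N$. Take $M=1$ and $\psi_0=N\operatorname{sech}x$. Its eigenvalues are $1,3,\dots,2N-1$ \cite{SY} and its power is $2N^2$, so $\rho=0$ and it is an $N$-soliton profile. By Eq.~(\ref{main}),
\[
 B'(0)\chi=\int\bigl(\Psi^{-1}H_{\hat\chi(\zeta)}\Psi\bigr)_{21}\frac{d\zeta}{2\pi},\qquad
 \Psi=e^{i\zeta x\tau_3/2}G(x,i\zeta),\qquad
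 \Psi_x=\Psi\bigl(\tfrac i2\zeta\tau_3-i\psi_0\tau_2\bigr),
\]
where the $\tau_j$ are the Pauli matrices. Write $\Psi=\Psi(0,\zeta)\,W\,Y$, with $Y=e^{-i\theta\tau_2}$ and $\theta=\int_0^x\psi_0\,dx'$. Then $W$ is unitary and $W_x=\frac i2\zeta\,W\,Y\tau_3Y^{-1}$. On $|x|\le1$, the oscillating factor $Y\tau_3Y^{-1}$ has a primitive of size $O(1/N)$. One integration by parts gives $W=I+O((|\zeta|+\zeta^2)/N)$.

Let $\hat\chi$ have modulus one for $|\zeta|\le\Delta=\gamma\sqrt N$ and vanish elsewhere. The matrices $\Psi(0,\zeta)^{-1}H_\alpha\Psi(0,\zeta)$, $\alpha\in\mathbb C$, form a plane in the three-dimensional space of traceless Hermitian matrices. We can therefore choose the phase of $\hat\chi(\zeta)$ to give a matrix $n_1\tau_1+n_3\tau_3$ with $n_1^2+n_3^2=1$. One of $\int|n_1|d\zeta$ and $\int|n_3|d\zeta$ is at least $\Delta$, and we fix the sign of $\hat\chi(\zeta)$ so that this component is nonnegative. For $|x|\le1$ and large $N$ we then have
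\[
 2\pi B'(0)\chi=A_0\cos(2\theta+\theta_0)+O(\gamma^2\Delta),\qquad A_0\ge\Delta .
\]
Since $\|\chi\|^2=\Delta/\pi$, a small fixed $\gamma$ gives $\|B'(0)\chi\|^2\ge c\sqrt N\|\chi\|^2$.

Let $\lambda$ be the upper limit of $F/\|\psi-\psi_0\|^2$ as $\psi\to\psi_0$. Near $\psi_0$ the Hessian of $F$ has norm $2\lambda+o(1)$, so $F\ge0$ implies $\|\nabla F\|^2\le(4\lambda+o(1))F$. Put $\psi=B(-it\chi)$, for which $F=t^2\|\chi\|^2$, and let $t\to0$. Equation (\ref{grad}) and Fatou's lemma give $\lambda\ge c\sqrt N$. A perturbation of power $\varepsilon^2$ can thus leave a power $c\sqrt N\varepsilon^2$ outside the solitons of a large coherent complex.

To conclude, the exact $N$-soliton formula describes an explicit neighborhood of every multi-soliton complex, with an error that does not accumulate with distance or grow with the number of components. The intensity is controlled as well, since $\int\bigl||\psi|^2-|\psi_s|^2\bigr|dx\le2\|\psi\|\,\|\psi-\psi_s\|$. The beating and collision laws of exact complexes \cite{SA,KL,Tsuchida} therefore apply to radiating beams up to this error. They must be evaluated for $\psi_s$ rather than for the unperturbed solution, because a perturbation changes the velocities and polarizations slightly. Our estimates concern the $L^2$ norm only, and they do not assert that the radiation decays. The best coefficient in the bound on $\rho^2$ lies between $c\sqrt N$ and $2N+1$. Its exact order, and that of the best coefficient in the distance bound, remain open.

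\end{document}
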